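\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\WF}{{\rm WF}_A}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Quantum strong cosmic censorship for analytic states\\ at the end of black hole evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semiclassical gravity (SG), the complete evaporation of a black hole is expected to leave a Cauchy horizon. It has been conjectured that physical states cannot be continued across it. I prove this for analytic states, with no symmetry assumption and no assumption on the curvature near the endpoint. There are three results: (i) if fields commute in causally disjoint regions, no Klein-Gordon state is analytic both at a point of the event horizon and at a point of the Cauchy horizon; (ii) in dimension at least three, the same holds for any non-classical scalar field, interacting or not, that obeys the analytic microlocal spectrum condition before the Cauchy horizon; (iii) if the state is the vacuum near a point of the event horizon, the final state has neither a finite temperature nor a finite exponential moment of the energy. Analyticity is stronger than the Hadamard condition, and the conjecture for smooth Hadamard states is not proved here.
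\end{abstract}

\section{Introduction}

The best known prediction of semiclassical gravity (SG) is that black holes evaporate \cite{Hawking}. In Hawking's conformal diagram an event horizon ends at a singular endpoint, and a Cauchy horizon begins there. The argument for information loss takes the quantum state to be regular across both horizons. Ju\'arez-Aubry has questioned this \cite{JA24, JA25}. His quantum strong cosmic censorship conjectures say that Hadamard states generically have no Hadamard extension across a Cauchy horizon, and that such horizons are therefore generically unstable in SG. Here we prove non-extendibility at the evaporation horizon for \emph{every} state in the analytic class.

{\bf Notation:} $(M,g)$ is a smooth, time-oriented spacetime of dimension $n\geq 2$. By $S$ we mean a closed acausal topological hypersurface, with domain of dependence $D=D(S)$ and future Cauchy horizon $H^+(S)$. Let ${\bf \Phi}$ be a Hermitian scalar field and $\omega$ a state, defined on an open set that contains $D$ and the horizon points under discussion. We only use the two-point function. It defines a Hilbert space valued distribution $F(f)={\bf \Phi}(f)\Omega$ and a real antisymmetric distribution $E$. For real $f$ and $h$,
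\begin{equation}
\langle {\bf \Phi}(f){\bf \Phi}(h)\rangle_\omega=(F(f),F(h)),\qquad
E(f,h):=-\ii\langle[{\bf \Phi}(f),{\bf \Phi}(h)]\rangle_\omega=2\,\im (F(f),F(h)).
\end{equation}
Inner products are antilinear in the first slot. We call the field \emph{local} if $E(f,h)=0$ whenever no causal curve in $M$ joins $\supp f$ and $\supp h$. We write $\WF$ for the analytic wavefront set, and $V^+$ for the non-zero covectors that are non-negative on future-directed timelike vectors. In a chart we smear with the coordinate measure, which does not affect supports.

A proof has to overcome three obstacles.

\noindent{\bf (I)} The endpoint is not a point of $M$. As explained in \cite{JA24}, this prevents the use of the Kay--Radzikowski--Wald theorems \cite{KRW} on compactly generated horizons. The metric near the endpoint is also unknown, so we cannot solve the field equation there.

\noindent{\bf (II)} Some Cauchy horizons are harmless. If the origin is removed from Minkowski spacetime, its future light cone becomes a Cauchy horizon, and the vacuum is regular across it. We must identify what distinguishes evaporation from this example.

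\noindent{\bf (III)} For an interacting field we have no mode decomposition, and no theorem on the propagation of singularities is available.

Section 2 deals with {\bf (II)} and states the main theorem. Sections 3 and 4 deal with {\bf (I)} and {\bf (III)}. The proof is completed in Section 5.

\section{Earlier work and the main result}

Hiscock found divergent fluxes on the Cauchy horizon in two-dimensional Vaidya models \cite{Hiscock}. Hawking and Stewart found `thunderbolt' singularities numerically in two dimensions \cite{HS}, and Lowe and Thorlacius have recently given evidence for one in a four-dimensional model \cite{LT}. Hollands, Wald and Zahn studied the divergence at the inner horizon of the stationary Reissner-Nordstr\"om-de Sitter black hole \cite{HWZ}. Janssen constructed field algebras on a class of spacetimes that includes evaporation models, and left open the existence of suitable states there \cite{Janssen}.

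On the geometric side, Lesourd \cite{Lesourd} and Minguzzi \cite{Minguzzi} showed that complete evaporation makes spacetime causally discontinuous, through a failure of reflectivity. Sorkin's conjecture on topology change (see \cite{DS}), prompted by the trousers example of Anderson and DeWitt \cite{AD}, links causal discontinuity with singular quantum fields. The failure of reflectivity is our answer to {\bf (II)}.

\begin{defn}\label{def:pair}
Points $p\in D$ and $q\in H^+(S)$ form an \emph{evaporation pair} if
\begin{equation}
p\in\overline{I^-(q)}\qquad\text{and}\qquad q\notin\overline{I^+(p)}.
\end{equation}
\end{defn}

To see the meaning of this, let $\gamma$ be a future-inextendible observer who crosses $H^+(S)$ at $q$, and let $p\in D$ lie on the event horizon $\partial I^-(\gamma)$. The first condition says that, by the time $q$, the observer has seen events arbitrarily close to $p$. This is evaporation in finite time. The second condition is then automatic. If it failed, a later point of $\gamma$ would lie in $I^+(p)$, and $p$ would lie in the open set $I^-(\gamma)$. In Hawking's diagram, any point of the event horizon and any point of the Cauchy horizon form an evaporation pair. Nothing is assumed about how the interior ends.

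Our regularity condition is a local form of positivity of the energy.

\begin{defn}\label{def:an}
The state is \emph{analytic at} $x$ if there is a smooth chart $(t,\vec y\,):N_x\to(-3,3)\times B$ centred at $x$, with $B$ an open ball and $\partial_t$ future-directed timelike, that has the following property. For each real $f\in C_0^\infty((-1,1)\times B)$, put $f_t(t',\vec y\,)=f(t'-t,\vec y\,)$. Then $t\mapsto F(f_t)$ extends to a bounded continuous function on $\{|t|<2,\ \im t\geq0\}$ that is holomorphic in the interior.
\end{defn}

By rescaling $t$ and shrinking $B$, we can put $N_x$ inside any given neighbourhood of $x$. We write $\gamma_x(t)$ for the point of $N_x$ with coordinates $(t,0)$. The condition depends only on the two-point function near $x$, since this determines $F$ there up to an isometry. It does not require an analytic metric.

\begin{lem}\label{lem:ex}
The state is analytic at $x$ in each of the following cases.
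\begin{enumerate}
\item[(a)] $M$ is an analytic manifold and $\WF(F)\subset V^+$ near $x$.
\item[(b)] Near $x$, the two-point function is that of a ground state, or of a KMS state at finite temperature, on a stationary spacetime.
\item[(c)] Near $x$, the two-point function is that of a density matrix $\rho$ with ${\rm Tr}(\rho\,\ee^{\epsilon H})<\infty$ for some $\epsilon>0$. Here $H\geq0$ generates the time translations of a stationary spacetime, and each ${\bf \Phi}(f)(1+H)^{-k}$ is bounded for some $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an analytic chart with $\partial_t$ future-directed timelike. Near $x$, $F$ is the distributional boundary value of a holomorphic function on a local tube whose cone contains $\partial_t$. This is \cite[Thm.~8.4.15]{Hormander}; see \cite[Thm.~3.4]{Sorce} for the vector-valued form. Smearing with $f$ gives the holomorphic extension, and the Banach--Steinhaus theorem gives continuity up to the real axis.

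For (b) and (c), let $t$ be Killing time. In (b), $F(f_t)=\ee^{\ii Lt}F(f)$, where either $L\geq0$ or $F(f)$ lies in the domain of $\ee^{-\beta L/2}$. This extends to a strip. In (c), take $F(f)={\bf \Phi}(f)\rho^{1/2}$ in the Hilbert--Schmidt space. Then
\[
F(f_t)=\ee^{\ii Ht}\,\big[{\bf \Phi}(f)(1+H)^{-k}\big]\,(1+H)^k\ee^{-\ii Ht}\rho^{1/2}
\]
extends to $0\leq\im t\leq\epsilon/4$. In each case we finish by rescaling $t$.
\end{proof}

Condition (a) follows from the analytic microlocal spectrum condition of Strohmaier, Verch and Wollenberg \cite[Prop.~2.6]{SVW}. It holds for the analytic Hadamard states that G\'erard and Wrochna construct near analytic Cauchy surfaces \cite{GW}. Strohmaier and Witten use states of this kind in a model-independent setting \cite{SW}.

We consider two classes of fields.
\begin{itemize}
\item[{\bf (K)}] On $D$, ${\bf \Phi}$ is a Klein-Gordon field, with any mass and curvature coupling. Thus $E$ is the advanced-minus-retarded propagator of $D$, up to sign.
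\item[{\bf (G)}] $M$ is an analytic manifold, $n\geq3$, and $\WF(F)\subset V^+$ on $D$. The field is non-classical, in the sense that $(x,x)\in\supp E$ for every $x\in D$. No field equation is assumed.
\end{itemize}

\begin{thm}\label{thm:main}
Let $(p,q)$ be an evaporation pair, and let the field be local and of class {\bf (K)} or {\bf (G)}. Then the state is not analytic at both $p$ and $q$.
\end{thm}

There is a heuristic reading, which the proof does not use. Regularity at $p$ entangles the outgoing modes just outside the horizon with the interior. Regularity at $q$ entangles the same modes with the post-evaporation region. Since these two regions commute, this conflicts with the monogamy of entanglement, as in the arguments of Mathur \cite{Mathur} and of Almheiri, Marolf, Polchinski and Sully \cite{AMPS}.

\section{Analyticity and the persistence of commutativity}

We use two results from \cite{Hormander}.

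\noindent{\bf (H1)} (Thms.~3.1.15 and 8.4.8.) Let $\Gamma\subset\mathbb{R}^d$ be an open convex cone. Let $G(x+\ii y)$ be holomorphic and $O(|y|^{-N})$ for $x$ in an open set and small $y\in\Gamma$. Then $G$ has a distributional boundary value, and the covectors in its analytic wavefront set lie in the dual cone $\Gamma^\circ$.

\noindent{\bf (H2)} (Thms.~8.5.6 and 8.5.6$'$.) Let $\varphi$ be a real $C^2$ function whose restriction to $\supp u$ has a local minimum at $x\in\supp u$, with $\dd\varphi(x)\neq0$. Then $(x,\pm\dd\varphi(x))\in\WF(u)$.

The next lemma is the core of the argument. The point is that its conclusion does not depend on $\eta$ or on the size of $a$ and $b$. The first step of the proof is an argument of Malgrange--Zerner (flat tube) type.

\begin{lem}\label{lem:key}
Let $a$ and $b$ be bounded continuous Hilbert space valued functions on $\{|\zeta|<1,\ \im\zeta\geq0\}$, holomorphic in the interior. For $s,\tau\in(-1,1)$ put $C(s,\tau)=\im(a(s),b(\tau))$. Suppose that, for some $\eta,\sigma\in(0,1)$,
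\begin{enumerate}
\item[(1)] $C(s,\tau)=0$ whenever $s>-\eta$;
\item[(2)] $C=0$ in a neighbourhood of $[-\sigma,0]\times\{-\frac12\}$.
\end{enumerate}
Then $C=0$ on $[-\sigma/64,0]\times[-\frac12,0]$.
\end{lem}

\begin{proof}
Introduce the variables
\begin{equation}
z=\log\frac{-s}{(1-s)^2},\qquad w={\rm artanh}\,\tau .
\end{equation}
The Koebe function $s/(1-s)^2$ maps the lower half-disc conformally onto the lower half-plane. Hence $z$ maps the lower half-disc onto the strip $0<\im z<\pi$. It sends $(0,1)$ to the whole line $\im z=\pi$, and $(-1,0)$ to $(-\infty,-\log4)$. The variable $w$ maps the upper half-disc onto $0<\im w<\pi/4$, and $(-1,1)$ onto $\mathbb{R}$. The function
\[
G(z,w):=(a(\bar s),b(\tau))
\]
is bounded and holomorphic on the product of the two strips, and is continuous up to the boundary pieces just described. On $X:=(-\infty,-\log4)\times\mathbb{R}$ we have $C=\im G$.

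\emph{Step 1: extension in $w$.} Let $\im z=\pi$. By (1), $G(z,\cdot)$ is real on $\mathbb{R}$. By Schwarz reflection it extends to $|\im w|<\pi/4$, with the same bound. For $l\in\mathbb{R}$ define
\[
\hat G(z,l)=\int_{\mathbb{R}}G(z,w)\,\ee^{-w^2-\ii lw}\,\dd w .
\]
Below, $A$ is a constant independent of $z$ and $l$. Shifting the contour towards $\im w=\pi/4$ gives $|\hat G|\leq A\ee^{-\pi|l|/4}$ for $l\leq0$. For $l\geq0$ we have $|\hat G|\leq A$ on the whole strip. On the line $\im z=\pi$ we can also shift the contour towards $\im w=-\pi/4$, which gives $|\hat G|\leq A\ee^{-\pi l/4}$ there. The three lines theorem now yields
\begin{equation}
|\hat G(z,l)|\leq A\,\ee^{-l\,\im z/4}\qquad(l\geq0,\ 0<\im z<\pi).
\end{equation}
The inversion formula $G=\ee^{w^2}(2\pi)^{-1}\int \hat G\,\ee^{\ii lw}\,\dd l$ therefore extends $G$ holomorphically to
\[
0<\im z<\pi,\qquad -\tfrac14\,\im z<\im w<\tfrac\pi4 .
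\]
Near each point of $X$ the extension is $O\big((\im z+4\,\im w)^{-1}\big)$.

\emph{Step 2: the wavefront set.} On the cone $\Gamma=\{y_1>0,\ y_1+\frac92y_2>0\}$ we have $y_1+4y_2\geq c|y|$ for some $c>0$, so {\bf (H1)} applies. Taking the limit along $y_1=y_2$ shows that the boundary value is the continuous function $G|_X$. Since $C=(G-\bar G)/2\ii$ on $X$, the covectors in $\WF(C)$ lie in $\Gamma^\circ\cup(-\Gamma^\circ)$, where $\Gamma^\circ=\{(k,l):0\leq l\leq\frac92k\}$. In particular, $\dd z+5\,\dd w$ is nowhere in $\WF(C)$.

\emph{Step 3: the support.} Let $z_0=z(-\sigma)$ and $w_0=w(-\frac12)=-\frac12\log3$. Consider
\[
T=\{(z,w)\in X\cap\supp C:\ w\geq w_0,\ z+5(w-w_0)\leq z_0\}.
\]
By (1), $z$ is bounded below on $T$, so $T$ is compact. By (2), $T$ has no point with $w=w_0$. If $T$ were non-empty, a minimum of $z+5w$ on $T$ would be a local minimum on $\supp C$. This contradicts {\bf (H2)} and Step 2. Hence $T$ is empty.

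Finally, $|s|/4\leq\ee^{z}\leq|s|$ for $-1<s<0$. So for $-\sigma/64\leq s<0$ and $w_0\leq w\leq0$,
\[
z+5(w-w_0)\leq\log\big(3^{5/2}\sigma/64\big)<\log(\sigma/4)\leq z_0 .
\]
Thus $C$ vanishes at these points. For $s=0$ it vanishes by (1).
\end{proof}

We now transfer this to spacetime. Only the two charts enter, so the geometry between them is irrelevant. This disposes of {\bf (I)}.

\begin{prop}\label{prop:persist}
Let the state be analytic at $p$ and $q$, with charts $N_p$ and $N_q$. Suppose that $E$ vanishes on $(N_p\cap I^+(p))\times N_q$, and that $(p,\gamma_q(-\frac12))\notin\supp E$. Then there is $\epsilon>0$ such that
\[
(\gamma_p(t),\gamma_q(\tau))\notin\supp E\qquad\text{for }-\epsilon<t\leq0,\quad -\tfrac12\leq\tau\leq0 .
\]
\end{prop}

\begin{proof}
Choose $\sigma\in(0,1)$ and open sets $U\supset\gamma_p([-\sigma,\sigma])$ and $V\ni\gamma_q(-\frac12)$ such that $E=0$ on $U\times V$. Fix $\delta\in(0,\sigma)$. There are neighbourhoods of the origins of the two charts such that, for all real $f$ and $h$ supported in them,
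\[
\supp f_{\delta/2}\subset I^+(p),\qquad \supp f_t\subset U\ \text{ for }|t|\leq\sigma,\qquad \supp h_{-1/2}\subset V .
\]
Since $\partial_t$ is timelike, $\supp f_t\subset I^+(p)$ for $\delta/2\leq t<2$. Put $a(s)=F(f_{s+\delta})$ and $b(\tau)=F(h_\tau)$. These satisfy the hypotheses of Lemma \ref{lem:key} with $\eta=\delta/2$. Hence
\[
E(f_t,h_\tau)=0\qquad\text{for }\ \delta-\sigma/64\leq t\leq\delta,\quad -\tfrac12\leq\tau\leq0 .
\]
For fixed $t$ and $\tau$, the translates $f_t$ and $h_\tau$ exhaust the real test functions supported near $\gamma_p(t)$ and $\gamma_q(\tau)$. So this pair of points is outside $\supp E$. As $\delta$ can be arbitrarily small, the claim holds with $\epsilon=\sigma/64$.
\end{proof}

\section{The commutator on the light cone}

We recall some standard causal theory \cite[Ch.~14]{ONeill}. The set $D$ is open, causally convex and globally hyperbolic, so the causal relation is closed in $D\times D$. For $x\in D$, the set $J^+(S)\cap J^-(x)$ is a compact subset of $D$. If $q\in H^+(S)$, then $q\in I^+(S)\setminus D$ and $I^-(q)\cap I^+(S)\subset D$.

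In this section all points and causal sets are taken in $D$. For a local field, $\supp E$ then contains only causally related pairs. We show that the commutator cannot switch off on the light cone.

\begin{prop}\label{prop:cone}
Let the field be local on $D$ and of class {\bf (K)} or {\bf (G)}. If $y_0\in\partial J^+(x_0)$ and $y_0\neq x_0$, then $(x_0,y_0)\in\supp E$.
\end{prop}

In case {\bf (K)} this is classical. The two points are joined by a null geodesic, and all such pairs lie in the singular support of the propagator \cite{DH, Radzikowski}. For the rest of the section we assume {\bf (G)}.

By \cite{BS}, we can write $D=\mathbb{R}\times\Sigma$ with metric $-\beta\,\dd t^2+g_t$, where $\beta>0$ is smooth and the slices are acausal. We write points as $x=(t(x),\vec x\,)$, and call the lines of constant $\vec x$ vertical. Let
\[
K_x=\{y\in D:(x,y)\in\supp E\},
\]
which is a closed set. For real $f$, the distribution $u_f=E(f,\cdot)$ is twice the imaginary part of $(F(f),F(\cdot))$. The analytic wavefront set of the latter is contained in $\WF(F)\subset V^+$. Hence $\WF(u_f)$ contains no spacelike covector. This gives the following form of the timelike tube argument of Borchers \cite{Borchers}, Strohmaier \cite{Strohmaier}, and Strohmaier and Witten \cite{SW}.

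\begin{lem}\label{lem:tube}
Let $c_a(t)=(t,Y_a(t))$, $t\in[t_1,t_2]$, be a smooth family of timelike curves, with $a$ in a compact interval. Suppose that all endpoints lie outside $K_x$, and that one curve of the family misses $K_x$. Then every curve of the family misses $K_x$.
\end{lem}

\begin{proof}
The set of $a$ for which $c_a$ misses $K_x$ is open and non-empty. We show that it contains every point $a_0$ of its closure.

Choose coordinates $(t,\chi)$, with $\chi\in\mathbb{R}^{n-1}$ and $|\chi|\leq r$, on a closed tube around $c_{a_0}=\{\chi=0\}$. Take $r$ so small that the two end discs miss $K_x$, and that $\partial_t+\nu\cdot\partial_\chi$ is timelike on the tube for all $|\nu|\leq r$. Pick $a$ near $a_0$ such that $c_a$ misses $K_x$ and is a graph $\chi=Z(t)$ with $|Z|,|\dot Z|<r/4$. By compactness, $x$ has a neighbourhood $U$ such that, for all real $f\in C_0^\infty(U)$, $\supp u_f$ misses $c_a$ and the end discs.

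Let $\varphi=|\chi-Z(t)|^2$, and suppose that $\supp u_f$ contains a point of the tube with $\varphi<r^2/4$. The minimum of $\varphi$ over the part of $\supp u_f$ in the tube is then positive, and is attained in the interior of the tube. At that point $\dd\varphi$ is non-zero and annihilates the timelike vector $\partial_t+\dot Z\cdot\partial_\chi$, so it is spacelike. This contradicts {\bf (H2)}.

Hence $E$ vanishes on $U\times\{\varphi<r^2/4,\ t_1<t<t_2\}$. The second factor contains $c_{a_0}$ apart from its endpoints, so $c_{a_0}$ misses $K_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone} in case {\bf (G)}]
Suppose that $y_0\notin K_{x_0}$. We will deduce that $x_0\notin K_{x_0}$, contrary to {\bf (G)}.

Since $y_0\in J^+(x_0)\setminus I^+(x_0)$ and $y_0\neq x_0$, we have $t(y_0)>t(x_0)$ and $\vec y_0\neq\vec x_0$. The points $(t,\vec y_0)$ with $t(x_0)\leq t<t(y_0)$ are not causally related to $x_0$. So there is a compact vertical segment
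\[
\ell=[t_-,t_+]\times\{\vec y_0\},\qquad t_-<t(x_0),\quad t_+>t(y_0),
\]
that misses $K_{x_0}$. Its top point $y_+$ lies in $I^+(x_0)$. Choose an open neighbourhood $O\subset I^-(y_+)$ of $x_0$ such that every $x\in O$ satisfies $t(x)>t_-$, $\vec x\neq\vec y_0$ and $\ell\cap K_x=\emptyset$.

\emph{Claim: if $x,y\in O$ and $\vec x\neq\vec y$, then $y\notin K_x$.} Since $\supp E$ is symmetric and the slices are acausal, we may assume $t(y)>t(x)$. As $y\in I^-(y_+)$, there is a smooth $Y:\mathbb{R}\to\Sigma$ such that $t\mapsto(t,Y(t))$ is timelike, $Y=\vec y$ for $t\leq t(y)$, and $Y=\vec y_0$ for $t\geq t_+$. Because $\dim\Sigma\geq2$, a small perturbation ensures that $Y$ avoids $\vec x$.

Let $m$ be a smooth function with $0\leq m'\leq1$, $m(u)=0$ for $u\leq-\delta$, and $m(u)=u$ for $u\geq\delta$. Then $m(u)\geq\max(u,0)$. Define
\[
Y_a(t)=Y\big(a+m(t-a)\big),\qquad t\in[t(x),t_+],\quad a\in[t(x)-\delta,t_+].
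\]
Wherever $m'(t-a)\neq0$, the argument of $Y$ is within $\delta$ of $t$. So for small $\delta$, all the curves $(t,Y_a(t))$ are timelike, by compactness. They all end at $y_+\notin K_x$. They start on the slice of $x$, at points other than $x$, and hence outside $K_x$. For $a=t_+$ the curve lies in $\ell$. For $a=t(x)-\delta$ it passes through $y$. Lemma \ref{lem:tube} proves the claim.

Thus $K_{x_0}\cap O$ is contained in the vertical line through $x_0$. Take coordinates on $\Sigma$ centred at $\vec x_0$, and a small $\nu>0$. For $t$ near $t(x_0)$ and small $a\geq0$, consider
\[
Y_a(t)=\big(\nu\,(t-t(x_0)),\,a,\,0,\dots,0\big).
\]
These define timelike curves in $O$ whose endpoints are off the vertical line. They miss the line for $a>0$, and pass through $x_0$ for $a=0$. Lemma \ref{lem:tube} gives $x_0\notin K_{x_0}$.
\end{proof}

The restriction $n\geq3$ is needed in this proposition. In two dimensions, the commutator of a chiral current vanishes near one of the two null lines through $x_0$, except at $x_0$ itself.

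\section{Consequences for the information loss puzzle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the state is analytic at $p$ and at $q$. Pick $p_+\in D\cap I^+(p)$. Then $q\notin\overline{I^-(p_+)}$. Otherwise, since $q$ lies in the open set $I^+(S)$, it would belong to the compact set $J^+(S)\cap J^-(p_+)\subset D$. We may therefore shrink the charts so that
\begin{equation}
N_p\subset D\cap I^-(p_+),\qquad N_q\subset I^+(S)\setminus\big(\overline{I^+(p)}\cup\overline{I^-(p_+)}\big).
\end{equation}
The two charts are disjoint, and no causal curve joins $N_p\cap I^+(p)$ and $N_q$ in either direction. By locality,
\begin{equation}\label{eq:loc}
E=0\quad\text{on }(N_p\cap I^+(p))\times N_q .
\end{equation}
For $\tau<0$ we have $\gamma_q(\tau)\in I^-(q)\cap I^+(S)\subset D$. The point $\gamma_q(-\frac12)$ is not causally related to $p$. As the causal relation is closed in $D\times D$, this gives $(p,\gamma_q(-\frac12))\notin\supp E$. So Proposition \ref{prop:persist} applies and provides some $\epsilon>0$.

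Choose $t\in(-\epsilon,0)$ so close to $0$ that $x_0:=\gamma_p(t)$ is not causally related to $\gamma_q(-\frac12)$. The open set $I^+(x_0)$ contains $p\in\overline{I^-(q)}$, so it meets $I^-(q)$. Hence $q\in I^+(x_0)$, and $\gamma_q(\tau_1)\in I^+(x_0)$ for some $\tau_1\in(-\frac12,0)$. It follows that
\[
y_0:=\gamma_q(\tau)\in\partial J^+(x_0)\qquad\text{for some }\tau\in(-\tfrac12,\tau_1).
\]
Here $y_0\in D$ and $y_0\neq x_0$. Proposition \ref{prop:cone} says that $(x_0,y_0)\in\supp E$, and Proposition \ref{prop:persist} says the opposite.
\end{proof}

In Hawking's diagram, analyticity at a single point of the event horizon therefore excludes analyticity at every point of the Cauchy horizon. The state may be pure or mixed and need not be quasi-free. In contrast with the conjectures of \cite{JA24, JA25}, no genericity is required. Since the metric is arbitrary, the theorem also covers metrics that include back-reaction. With Lemma \ref{lem:ex}(a) we obtain the following.

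\begin{cor}
An analytic spacetime that contains an evaporation pair admits no local Klein-Gordon field in an analytic Hadamard state. In particular, Hawking's diagram does not describe any analytic solution of the semiclassical Einstein-Klein-Gordon equations with a local field in such a state, whatever the renormalisation constants.
\end{cor}

The theorem also applies to the usual collapse models, whose metrics are not analytic. In the collapse of null dust the event horizon begins in a flat region, where the in-state of a massless field is the Minkowski vacuum. In models such as \cite{Hiscock}, the Cauchy horizon also has points with flat neighbourhoods. Lemma \ref{lem:ex}(b,c) then gives the next statement.

\begin{cor}
Let $(p,q)$ be an evaporation pair in any smooth spacetime, and let the Klein-Gordon field be local. Suppose that the two-point function near $p$ is that of the Minkowski vacuum, and that the metric is stationary near $q$. Then there is no neighbourhood of $q$ in which the two-point function is that of
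\begin{enumerate}
\item a ground state, or a KMS state at finite temperature; or
\item a density matrix with ${\rm Tr}(\rho\,\ee^{\epsilon H})<\infty$ for some $\epsilon>0$, in the setting of Lemma \ref{lem:ex}(c).
\end{enumerate}
\end{cor}

Outside $D$, the proof used locality only through \eqref{eq:loc}, and the charts can be arbitrarily small. So for a field of class {\bf (K)} or {\bf (G)} that is local on $D$, at least one of the following must happen at each evaporation pair.
\begin{enumerate}
\item The state is not analytic at the event horizon point $p$.
\item The state is not analytic at the Cauchy horizon point $q$.
\item Fields inside the black hole, arbitrarily close to $p$, fail to commute with fields arbitrarily close to $q$.
\end{enumerate}
These are precise, if weak, versions of a firewall, a thunderbolt and an acausal escape of information. The standard picture of information loss excludes all three, so it cannot be realised with analytic states.

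\section{Other horizons and open problems}

The causal hypothesis cannot simply be dropped. Punctured Minkowski spacetime has a Cauchy horizon but no evaporation pair, and its vacuum is local and analytic everywhere. On the other hand, Definition \ref{def:pair} makes no reference to trapped surfaces or to null infinity. It is also satisfied in the flat trousers spacetime of \cite{AD}. Theorem \ref{thm:main} thus supports the half of Sorkin's conjecture that predicts singular fields from causal discontinuity.

The result falls short of the conjectures of \cite{JA24, JA25} in three respects. First, the proof uses analyticity in an essential way, and makes no claim about states that are only Hadamard in the smooth sense. Second, a loss of analyticity does not by itself imply that $\langle:{\bf T}_{ab}:\rangle_\omega$ diverges, so we have not shown that a curvature singularity forms. Third, the theorem says nothing about Cauchy horizons that carry no evaporation pair. It would be interesting to find conditions on the endpoint, not involving symmetry, under which the loss of analyticity can be strengthened to a divergence of the stress-energy tensor.

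\end{document}
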